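\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{[#1]_{av}}
\newcommand{\ta}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\title{Absence of a conventional superantiferromagnetic phase in the random bond square Ising model with nearest- and next-nearest-neighbor interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the random bond square Ising model with nearest- and next-nearest-neighbor interactions. Simulations of this model have reported a continuous transition to a superantiferromagnetic (SAF) phase, with weakly universal exponents. We prove that no SAF phase of the usual kind exists at any positive temperature $T$, for any ratio of the couplings and any strength of the bimodal disorder. First, the SAF order parameter never exceeds $3/4$, and for the simulated couplings it is also at most $1/2+0.0081/T^{2}$. Second, it vanishes whenever the truncated energy correlations are square summable, and so whenever the correlation length is finite. It vanishes as well if the pure states are distinguished by their order parameter, or if the bond energies are stable under small changes of the disorder. Third, it vanishes without any such assumption once arbitrarily weak random couplings between distant spins are added. For the strictly short-range model we leave one alternative open: a partially ordered glassy phase with an infinite correlation length.
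\end{abstract}

\vspace{2pc} \noindent{\it Keywords}: Rigorous results in statistical mechanics, Classical phase transitions (Theory), Disordered systems (Theory) \maketitle

Quenched randomness can affect a phase transition in two quite different ways. If it only makes the local transition temperature fluctuate, the ordered phase survives, and the critical behavior is governed by the Harris criterion~\cite{harris74} and the bound $\nu\geq 2/D$ of Chayes \etal~\cite{chayes86}. If it locally prefers one ordered state to another, then in two dimensions (2D) the ordered phase itself is at risk, as predicted by Imry and Ma~\cite{imry75} and established for a wide class of systems by Aizenman and Wehr~\cite{aizenman90}. Random bonds in a ferromagnet are of the first type. With competing interactions the classification is less obvious, because the ordered states may break a lattice symmetry which each disorder realization breaks too.

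This Letter deals with the basic example, the square Ising model with nearest- and next-nearest-neighbor antiferromagnetic interactions. Fytas, Malakis and Georgiou~\cite{fytas08a} simulated its random bond version on lattices with $L\leq 120$. They reported a continuous transition to the superantiferromagnetic (SAF) phase at $T_{c}=1.980(9)$, with $\nu\approx 1.09$, $\beta/\nu\approx 1/8$ and $\gamma/\nu\approx 7/4$ (see also~\cite{fytas08b}). On the other hand, Fern\'andez~\cite{fernandez88} and Kunwar \etal~\cite{kunwar18} argued that vacancies act as random fields on the orientation of the SAF stripes and destroy the order. Simulations of the diluted model support this view~\cite{kunwar18,ye22}, and the same conclusion has been stated for random bonds~\cite{miranda21}. We know of no proof. The Aizenman-Wehr theorem and its quantitative form for Gaussian disorder~\cite{dario24} control the observable coupled to the disorder, here a bond energy, but not the magnetization. For the disordered hard-core model the loss of crystalline order was proved recently~\cite{ayuso26}, with the help of a monotonicity that a frustrated magnet lacks. Below we obtain rigorous results on the magnetic order parameter, for a family of models containing exactly the one simulated in reference~\cite{fytas08a}.

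The pure system has spins $S_{i}=\pm1$ at the sites $i=(x_{i},y_{i})$ of a periodic square lattice of even side $L$, with $N=L^{2}$, and the Hamiltonian
\begin{equation}
\mathcal{H}_{p}=J_{nn}\sum_{<i,j>}S_{i}S_{j}+J_{nnn}\sum_{(i,j)}S_{i}S_{j}.
\end{equation}
For $J_{nnn}>|J_{nn}|/2$ it has four striped ground states and a SAF phase at low temperatures~\cite{binder80}. At $J_{nn}=J_{nnn}$ the transition is continuous~\cite{malakis06} and is now assigned to the Ashkin-Teller class~\cite{jin12}. We measure the order by
\begin{equation}
\psi=\frac{1}{N}\sum_{i}S_{i}\left((-1)^{x_{i}},(-1)^{y_{i}}\right),\qquad M=\max(|\psi_{x}|,|\psi_{y}|).
\end{equation}
In terms of the four sublattice magnetizations, with $1,3$ and $2,4$ the diagonal pairs, $M=(|M_{1}-M_{3}|+|M_{2}-M_{4}|)/4$ and $|\psi|\leq1$. Thus $M$ equals the quantity $\sum_{a}|M_{a}|/4$ of reference~\cite{fytas08a} whenever diagonal sublattices are oppositely magnetized, as they are in SAF order. In the pure model $M$ approaches $1$ as $T\to0$.

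To introduce the disorder, let $v$ run over one vector from each pair $\pm v$ of nonzero lattice vectors. The bond $e=(i,v)$ joins $i$ to $i+v$, and we put $\tau_{e}=S_{i}S_{i+v}$. On the periodic lattice we keep the bonds with $|v|_{\infty}<L/2$. The random Hamiltonian is
\begin{equation}
\label{eq:H}
\mathcal{H}=\sum_{e=(i,v)}(J_{v}+\delta_{v}s_{e})\tau_{e},
\end{equation}
where the $s_{e}=\pm1$ are independent fair signs. The numbers $J_{v}$ and $\delta_{v}\geq0$ depend only on the Euclidean length of $v$. We fix $T>0$, write $\kappa_{e}=\kappa_{v}=\delta_{v}/T$, and assume
\begin{equation}
A=\frac{1}{T}\sum_{v}|v|_{1}(|J_{v}|+\delta_{v})<\infty.
\end{equation}
By the {\it short-range model} we mean the case with nearest- and next-nearest-neighbor bonds only, with arbitrary $J_{nn}$ and $J_{nnn}$, and with $\delta_{nn}>0$. The model of reference~\cite{fytas08a}, with bond ratio $r=0.6$, is $J_{nn}=J_{nnn}=1$ and $\delta_{nn}=\delta_{nnn}=1/4$. Longer bonds are used only in theorem~\ref{th:3}.

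As usual, an ordered state is selected by a weak conjugate field $h\in\mathbb{R}^{2}$. Let
\begin{equation}
F_{h}(s)=\ln\sum_{S}\exp(-\mathcal{H}/T+Nh\cdot\psi).
\end{equation}
Thermal averages are denoted by $\ta{\ldots}_{h}$, truncated correlations by $\ta{\tau_{e};\tau_{e'}}_{h}$ and disorder averages by $\av{\ldots}$. A {\it box} is a square of even side whose lower left corner has even coordinates. The symbol $B$ is reserved for the central box $\{1-b/2,\ldots,b/2\}^{2}$, $b=2,6,10,\ldots$, and $\psi^{B}$ is the order parameter averaged over $B$ only. Disorder averages are invariant under translations by vectors with even components. The rotation $(x,y)\to(1-y,x)$ preserves $B$ and the law of the disorder, and sends $\psi$ to $\psi^{\perp}=(-\psi_{y},\psi_{x})$. It therefore maps the ensemble in the field $h$ onto that in the field $h^{\perp}$.

The bonds with exactly one end in a box $\Lambda$ of side $\ell\leq L/2$ contribute at most $2A\ell$ to $|\mathcal{H}|/T$. Removing these bonds and the field inside $\Lambda$ gives
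\begin{equation}
\label{eq:cut}
|F_{h}-F^{\Lambda}_{0}-F^{out}_{h}|\leq 2A\ell+|h|\ell^{2},
\end{equation}
where $F^{\Lambda}$ and $F^{out}$ refer to the box and its complement, both with free boundaries. Cutting large boxes into smaller ones in the same way shows that $\ell^{-2}\av{F_{h}^{\Lambda}}$ has a limit $f(h)$, from which it differs by at most $A/\ell$. The periodic lattice differs from the free box of side $L$ by bonds contributing at most $3AL$, so that
\begin{equation}
\label{eq:f}
|N^{-1}\av{F_{h}}-f(h)|\leq 4A/L.
\end{equation}
By the Efron-Stein inequality, the variances of $F_{h}^{\Lambda}$ and $F_{h}$ are at most $\sum_{v}\kappa_{v}^{2}$ times the volume. The function $f$ is convex, even, Lipschitz and invariant under $h\to h^{\perp}$. For a unit vector $u$ we define the spontaneous order parameters
\begin{equation}
m(u)=\lim_{t\downarrow0}\frac{f(tu)-f(0)}{t},\quad m_{SAF}=m((1,0)),\quad m_{\ast}=\max_{|u|=1}m(u).
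\end{equation}
From now on $h=tu$. Unlabelled limits and $o(1)$ terms refer to an arbitrary sequence along which $t\downarrow0$, $L$ is a power of two and $tL\to\infty$. In particular, $L$ may grow arbitrarily fast compared with $1/t$.

Our method rests on two lemmas. The first is of a standard type, going back to Griffiths~\cite{griffiths66}. It shows that $m_{SAF}$ and $m_{\ast}$ control the quantities measured in a simulation.

\begin{lemma}
\label{lem:1}
For every $B$ we have $\liminf\av{\ta{u\cdot\psi^{B}}_{h}}\geq m(u)$. Moreover,
\begin{equation}
\label{eq:block}
\limsup_{b\to\infty}\;\limsup\;\av{\ta{|\psi^{B}|^{2}}_{h}}\leq m_{\ast}^{2}.
\end{equation}
In zero field, $\limsup_{L\to\infty}\av{\ta{M}_{0}}\leq m_{SAF}$ and $\limsup_{L\to\infty}\av{\ta{|\psi|^{2}}_{0}}\leq m_{\ast}^{2}$.
\end{lemma}

\pf By translation invariance, convexity in $t$ and equation~(\ref{eq:f}),
\[
\av{\ta{u\cdot\psi^{B}}_{h}}=\av{\ta{u\cdot\psi}_{h}}\geq\frac{\av{F_{h}-F_{0}}}{Nt}\geq m(u)-\frac{8A}{tL}.
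\]
Next, fix a unit vector $w$ and $\eta>0$, and choose $\lambda>0$ with $f(\lambda w)-f(0)\leq\lambda(m(w)+\eta)$. Cutting out $B$ in both numerator and denominator gives
\[
\ta{\exp(\lambda b^{2}w\cdot\psi^{B})}_{h}\leq\exp(F^{B}_{\lambda w}-F^{B}_{0}+4Ab+2tb^{2}).
\]
With probability tending to one as $b\to\infty$, we have $F^{B}_{\lambda w}-F^{B}_{0}\leq\lambda b^{2}(m(w)+2\eta)$. On this event the thermal probability of $w\cdot\psi^{B}\geq m(w)+3\eta$ is at most $\exp(-\lambda\eta b^{2}+4Ab+2tb^{2})$. This tends to zero when first $t\to0$ and then $b\to\infty$. Using a fine finite set of directions $w$, together with $|\psi^{B}|\leq1$, we obtain (\ref{eq:block}). The same argument on the whole lattice at $h=0$, with no cutting, gives the last two claims. For $M$ one uses the four axial directions. \epf

The second lemma concerns the free energy difference between two perpendicular orders and its Fourier-Walsh expansion,
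\begin{equation}
\Phi=F_{h}-F_{h^{\perp}}=\sum_{X}\hat\Phi(X)\,s_{X},\qquad s_{X}=\prod_{e\in X}s_{e},
\end{equation}
where $X$ runs over sets of bonds. We say that the bond $(i,v)$ {\it belongs} to a box if $i$ lies in it, and we write $X_{\Lambda}$ for the bonds of $X$ belonging to $\Lambda$. For a power of two $\ell$, tile the lattice with boxes $\Lambda$ of side $\ell$ and put
\begin{equation}
V(\ell)=\frac{1}{N}\sum_{\Lambda}\;\sum_{X:\,X_{\Lambda}\neq\emptyset}\hat\Phi(X)^{2}.
\end{equation}
The estimate below is a finite-volume version of the Aizenman-Wehr argument~\cite{aizenman90}. Double-logarithmic rates were obtained earlier in related settings~\cite{chatterjee18,dario24}, and a lattice symmetry also replaces the spin symmetry in reference~\cite{ayuso26}.

\begin{lemma}
\label{lem:2}
Let $K=8A+4$. If $\ell=2^{k}$ exceeds an absolute constant and $\ell\leq\min(1/t,L/2)$, then
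\begin{equation}
\label{eq:V}
V(\ell)\leq 52K^{2}(\ln\ln\ell)^{-1/2}.
\end{equation}
Consequently $N^{-1}\mathrm{Var}\,\Phi\to0$, and $\hat\Phi(X)\to0$ for every fixed nonempty $X$.
\end{lemma}

\pf Apply equation~(\ref{eq:cut}) to $h$ and to $h^{\perp}$ in a box $\Lambda$ of side $a\leq\ell$. The term $F_{0}^{\Lambda}$ cancels in $\Phi$, and $F^{out}$ does not involve the signs belonging to $\Lambda$. Any change of these signs therefore changes $\Phi$ by at most $Ka$. We divide $\Phi$ by $K$ for the rest of the proof. The sum of the terms with $X_{\Lambda}\neq\emptyset$ equals $\Phi$ minus its average over the signs belonging to $\Lambda$, so it is at most $a$ in absolute value. Hence $V(a)\leq1$. Also $V(2a)\leq V(a)$, since a set meets at least as many small boxes as large ones.

Let $n$ be the largest power of two with $4n^{2}\leq\ln k$, and let $q=\lfloor(k-1)/\log_{2}n\rfloor$. For large $k$ we have $n\geq2$ and $q\geq\sqrt{k}\geq e^{2n^{2}}$. Among the scales $2,2n,\ldots,2n^{q}\leq\ell$ there are two consecutive ones, $a$ and $na$, with $V(a)-V(na)\leq1/q$. Choose a box $\Lambda$ of side $na$ uniformly from the tiling, and let $\mathbb{E}$ average over this choice and the signs. Let $p(X)$ be the number of sub-boxes of $\Lambda$, of side $a$, to which some bond of $X$ belongs. Define
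\[
Y_{1}=\frac{1}{na}\sum_{p(X)=1}\hat\Phi(X)s_{X},\qquad Y_{2}=\frac{1}{na}\sum_{p(X)\geq2}\hat\Phi(X)s_{X}.
\]
Then $|Y_{1}+Y_{2}|\leq1$ and $\mathbb{E}Y_{1}^{2}+\mathbb{E}Y_{2}^{2}=V(na)$. A set with $p(X)\geq1$ is counted $p(X)-1$ times in $V(a)-V(na)$. It follows that
\begin{equation}
\label{eq:Y}
\mathbb{E}Y_{2}^{2}\leq1/q,\qquad \mathbb{E}Y_{1}^{2}\geq V(\ell)-1/q.
\end{equation}
Condition on $\Lambda$ and on the signs not belonging to it. Then $Y_{1}$ is a sum of $n^{2}$ independent centered variables $Z_{j}$, one for each sub-box. Here $naZ_{j}$ is the centered conditional expectation of $\Phi$ given the signs of that sub-box, so $|Z_{j}|\leq1/n$. We use $e^{z}\geq1+z+z^{2}/3$ for $|z|\leq1$ and $1+y\geq e^{3y/4}$ for $0\leq y\leq1/3$, and remove the conditioning by Jensen's inequality. This gives
\[
\mathbb{E}\,e^{nY_{1}}\geq\exp(n^{2}\,\mathbb{E}Y_{1}^{2}/4).
\]
In the other direction, $\mathbb{E}\,e^{2nY_{1}}\leq(\cosh2)^{n^{2}}\leq e^{2n^{2}}$. The event $Y_{1}>2$ forces $|Y_{2}|>1$, so it has probability at most $1/q$. By the Cauchy-Schwarz inequality,
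\[
\mathbb{E}\,e^{nY_{1}}\leq e^{2n}+(e^{2n^{2}}/q)^{1/2}\leq e^{3n}.
\]
Thus $\mathbb{E}Y_{1}^{2}\leq12/n$, and (\ref{eq:Y}) gives $V(\ell)\leq13/n$. Since $n>\sqrt{\ln k}/4$ and $k\geq\ln\ell$, this proves (\ref{eq:V}).

Finally, $N^{-1}\mathrm{Var}\,\Phi\leq V(\ell)$, and $\ell$ may be taken to infinity along the sequence. For large $L$, a fixed nonempty $X$ has $N/4$ distinct even translates, all with the same coefficient. Hence $\hat\Phi(X)^{2}\leq4N^{-1}\mathrm{Var}\,\Phi\to0$. \epf

We begin the results with the most direct consequence, a bound which separates the disordered model from the pure one at low temperatures, however weak the disorder.

\begin{theorem}
\label{th:1}
In the short-range model, at every $T>0$,
\begin{equation}
\limsup_{L\to\infty}\av{\ta{M}_{0}}\leq m_{SAF}\leq\frac12+\min\left\{\frac14,\;\frac{2}{9\sqrt3}\frac{\delta_{nn}^{2}}{T^{2}}\right\}.
\end{equation}
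\end{theorem}

\pf For a function of the signs, let $\partial_{e}$ denote half the difference between its values at $s_{e}=1$ and $s_{e}=-1$. Let $\tanh\theta_{e}$ be the thermal average of $\tau_{e}$ when the coupling of $e$ is set to its mean value, so that $\theta_{e}$ does not depend on $s_{e}$. The partition function depends on $s_{e}$ through the factor $\cosh(\theta_{e}-\kappa_{e}s_{e})$. For $\kappa_{e}>0$ we therefore have $\ta{\tau_{e}}_{h}=\tanh(\theta_{e}-\kappa_{e}s_{e})$ and
\begin{equation}
\partial_{e}F_{h}=-\kappa_{e}g_{e},\qquad g_{e}=\frac{1}{2\kappa_{e}}\int_{-\kappa_{e}}^{\kappa_{e}}\tanh(\theta_{e}+z)\,dz.
\end{equation}
The average of $\ta{\tau_{e}}_{h}$ over $s_{e}$ is the trapezoidal approximation to $g_{e}$. Its error is at most $\frac13\kappa_{e}^{2}\max|\tanh''|=4\kappa_{e}^{2}/(9\sqrt3)$. Moreover, $g_{e}$ lies between the two end values, which lie in $[-1,1]$. Hence
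\[
\left|\av{\ta{\tau_{e}}_{h}}-\av{g_{e}}\right|\leq\frac{4\kappa_{e}^{2}}{9\sqrt3},\qquad \left|\av{\ta{\tau_{e}}_{h}}-\frac12\av{g_{e}}\right|\leq\frac12.
\]
By lemma~\ref{lem:2}, $\av{\partial_{e}\Phi}=\hat\Phi(\{e\})\to0$, so the values of $\av{g_{e}}$ in the fields $h$ and $h^{\perp}$ differ by $o(1)$. We conclude that
\begin{equation}
\label{eq:bond}
\left|\av{\ta{\tau_{e}}_{h}-\ta{\tau_{e}}_{h^{\perp}}}\right|\leq\min\left\{1,\frac{8\kappa_{e}^{2}}{9\sqrt3}\right\}+o(1).
\end{equation}
This holds for every fixed bond with $\kappa_{e}>0$ in the general model (\ref{eq:H}).

Now take $u=(1,0)$ and $b=2$, so that $B$ is a plaquette. Let $\tau_{hor}$ and $\tau_{ver}$ be the means of $\tau_{e}$ over its two horizontal and its two vertical sides. Grouping the four spins by rows gives $|\psi^{B}_{x}|\leq(1-\tau_{hor})/2$, and grouping them by columns gives $|\psi_{x}^{B}|\leq(1+\tau_{ver})/2$. Hence $\psi_{x}^{B}\leq1/2+(\tau_{ver}-\tau_{hor})/4$. By rotation, $\av{\ta{\tau_{ver}}_{h}}=\av{\ta{\tau_{hor}}_{h^{\perp}}}$. The theorem follows from equation~(\ref{eq:bond}) and lemma~\ref{lem:1}. \epf

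For $r=0.6$ the bound is at most $1/2+0.0081/T^{2}$. At $T=1$, about half the reported transition temperature, the order parameter of the infinite system is thus below $0.51$. Bond energies alone cannot take us below $1/2$. Indeed, a state with N\'eel order on one diagonal sublattice and none on the other can have $M=1/2$ and no bond anisotropy.

To go further we need an observable that is even in the spins and detects every kind of SAF order. For the rest of the Letter, let $u$ be a direction with $m(u)=m_{\ast}$, and put $Q=(u\cdot\psi^{B})^{2}$. The rotation sends $Q$ to $|\psi^{B}|^{2}-Q$, so that
\[
\av{\ta{Q}_{h}-\ta{Q}_{h^{\perp}}}=2\av{\ta{Q}_{h}}-\av{\ta{|\psi^{B}|^{2}}_{h}}.
\]
Lemma~\ref{lem:1} and Jensen's inequality then give
\begin{equation}
\label{eq:Q}
\liminf_{b\to\infty}\;\liminf\;\av{\ta{Q}_{h}-\ta{Q}_{h^{\perp}}}\geq m_{\ast}^{2}.
\end{equation}

We now come to the main result, which compares SAF order with three properties of an ordinary ordered phase. The first is the decay of energy correlations, measured by
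\begin{equation}
G_{\ell}(h)=\frac{1}{N}\sum_{e\neq e',\;d(e,e')\leq\ell}\av{\ta{\tau_{e};\tau_{e'}}_{h}^{2}},
\end{equation}
where $d$ is the maximum-norm distance between the midpoints of the bonds. The second is stability under a small change of the sample. We denote by $s^{\epsilon}$ the result of redrawing each sign independently with probability $\epsilon$. The third is that the order parameter identifies the state. We call an infinite-volume, zero-field Gibbs state {\it $u$-ordered} if $\liminf_{b\to\infty}\ta{|\psi^{B}-m_{\ast}u|^{2}}=0$ in that state.

\begin{theorem}
\label{th:2}
Suppose that $m_{\ast}>0$ in the short-range model at some $T>0$. Then there is a $c>0$ such that all of the following hold.

(a) For all sufficiently large powers of two $\ell$,
\[
\liminf G_{\ell}(h)\geq c\sqrt{\ln\ln\ell}.
\]

(b) For all sufficiently small $\epsilon>0$,
\[
\liminf\frac1N\sum_{e}\av{\left(\ta{\tau_{e}}_{h}(s)-\ta{\tau_{e}}_{h}(s^{\epsilon})\right)^{2}}\geq c.
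\]

(c) It is false that almost every realization has at most one $u$-ordered Gibbs state.

\noindent If any one of (a), (b), (c) fails, then $m_{\ast}=0$ and $\av{\ta{M}_{0}}\to0$ as $L\to\infty$.
\end{theorem}

\pf The last sentence follows from the rest and lemma~\ref{lem:1}. Fix $b$ so large that the inner limit in (\ref{eq:Q}) is at least $m_{\ast}^{2}/2$. Below, $C$ denotes constants that may depend on $b$, $T$ and the couplings, but not on $t$, $L$, $\ell$ or $\epsilon$. We first show that
\begin{equation}
\label{eq:rho}
\rho=\frac1N\sum_{e}\av{(\partial_{e}\Phi)^{2}}\qquad\mbox{satisfies}\qquad\rho_{0}=\liminf\rho>0.
\end{equation}
Reversing the sign $s_{e}$ multiplies the Boltzmann weight by
\[
w_{e}=\exp(2\kappa_{e}s_{e}\tau_{e})=\cosh2\kappa_{e}+s_{e}\tau_{e}\sinh2\kappa_{e}.
\]
If $s^{X}$ denotes $s$ with the signs in $X$ reversed, then
\begin{equation}
\label{eq:w}
\left\langle\prod_{e\in X}w_{e}\right\rangle_{h}=\exp\left(F_{h}(s^{X})-F_{h}(s)\right).
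\end{equation}
Let $\mathcal{T}$ be a spanning tree of $B$ made of nearest-neighbor bonds. Since $Q$ is even in the spins, it is a multilinear polynomial in the $\tau_{e}$ with $e\in\mathcal{T}$. Since $\delta_{nn}>0$, each of these $\tau_{e}$ is an affine function of $w_{e}$. Hence
\begin{equation}
\label{eq:tree}
Q=\sum_{X\subset\mathcal{T}}c_{X}(s)\prod_{e\in X}w_{e},
\end{equation}
with coefficients that are bounded by $C$ and do not depend on the field. The exponent in (\ref{eq:w}) is bounded for $X\subset\mathcal{T}$, and therefore
\[
|\ta{Q}_{h}-\ta{Q}_{h^{\perp}}|\leq C\sum_{X\subset\mathcal{T}}|\Phi(s^{X})-\Phi(s)|.
\]
We reverse the signs in $X$ one at a time. Translation invariance gives $\av{(\partial_{e}\Phi)^{2}}\leq4\rho$ for each bond, so the disorder average of the right-hand side is at most $C\sqrt{\rho}$. By our choice of $b$, this proves (\ref{eq:rho}).

For (a), equation~(\ref{eq:w}) gives, for $e\neq e'$,
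\[
4|\partial_{e}\partial_{e'}F_{h}|=\left|\ln\frac{\ta{w_{e}w_{e'}}_{h}}{\ta{w_{e}}_{h}\ta{w_{e'}}_{h}}\right|\leq C|\ta{\tau_{e};\tau_{e'}}_{h}|.
\]
Here we used that numerator and denominator are both at least $e^{-2\kappa_{e}-2\kappa_{e'}}$, and that they differ by $\pm\sinh2\kappa_{e}\sinh2\kappa_{e'}\ta{\tau_{e};\tau_{e'}}_{h}$. Tile the lattice with boxes of side $\ell$. By Parseval's identity,
\begin{eqnarray*}
\frac1N\sum_{\Lambda,X}|X_{\Lambda}|\,\hat\Phi(X)^{2}&=&\rho,\\
\frac1N\sum_{\Lambda,X}|X_{\Lambda}|^{2}\hat\Phi(X)^{2}&=&\rho+\frac1N\sum_{\Lambda}\sum_{e\neq e'}\av{(\partial_{e}\partial_{e'}\Phi)^{2}},
\end{eqnarray*}
where $e$ and $e'$ both belong to $\Lambda$. Such bonds have $d(e,e')\leq\ell$, and $G_{\ell}(h^{\perp})=G_{\ell}(h)$ by rotation. The Cauchy-Schwarz inequality now yields
\begin{equation}
\rho^{2}\leq V(\ell)\left(\rho+C\,G_{\ell}(h)\right).
\end{equation}
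Together with (\ref{eq:V}) and (\ref{eq:rho}), this proves (a).

For (b), we use $j(1-\epsilon)^{j-1}\leq1/\epsilon$ and lemma~\ref{lem:2}:
\begin{eqnarray*}
\frac1N\sum_{e}\av{\partial_{e}\Phi(s)\,\partial_{e}\Phi(s^{\epsilon})}&=&\frac1N\sum_{X}|X|(1-\epsilon)^{|X|-1}\hat\Phi(X)^{2}\\
&\leq&\frac{\mathrm{Var}\,\Phi}{\epsilon N}\to0.
\end{eqnarray*}
For a function $U$ of the signs, let $D(U)=N^{-1}\sum_{e}\av{(\partial_{e}U(s)-\partial_{e}U(s^{\epsilon}))^{2}}$. We have just shown that $\liminf D(\Phi)\geq2\rho_{0}$. By rotation, $D(\Phi)\leq2D(F_{h})+2D(F_{h^{\perp}})=4D(F_{h})$. Now equation~(\ref{eq:w}) gives
\begin{equation}
\label{eq:lip}
\partial_{e}F_{h}=-\frac{s_{e}}{2}\ln\left(\cosh2\kappa_{e}+s_{e}\ta{\tau_{e}}_{h}\sinh2\kappa_{e}\right),
\end{equation}
which is bounded and, at fixed $s_{e}$, Lipschitz in $\ta{\tau_{e}}_{h}$. The sign $s_{e}$ itself changes with probability $\epsilon/2$. Hence $D(F_{h})$ is at most $C$ times the quantity in (b), plus $C\epsilon$. This proves (b).

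For (c), suppose that almost every realization has at most one $u$-ordered state. We realize all the finite systems on one probability space, by taking the signs of the infinite lattice that belong to $[-L/2,L/2)^{2}$, and we extend the spin configurations periodically. The pair formed by $s$ and the thermal measure in the field $h$ takes values in a compact metrizable space. Along a subsequence it converges in law to a pair $(s,\Gamma)$. Since $h\to0$ and the interaction has finite range, $\Gamma$ is almost surely a zero-field Gibbs state for $s$. Expanding the square and using lemma~\ref{lem:1}, we see that the mean of $\ta{|\psi^{B}-m_{\ast}u|^{2}}_{\Gamma}$ tends to zero as $b\to\infty$. By Fatou's lemma, $\Gamma$ is almost surely $u$-ordered.

By our supposition, the conditional law of $\Gamma$ given $s$ is then a point mass. Thus $(s,\ta{\tau_{e}}_{h})$ converges in law to $(s,\phi_{e}(s))$ for some measurable function $\phi_{e}$. This implies that $\ta{\tau_{e}}_{h}\to\phi_{e}$ in mean square, as one sees by approximating $\phi_{e}$ by functions of finitely many signs. By (\ref{eq:lip}), $\partial_{e}F_{h}$ converges in mean square too. The supposition is carried over to $u^{\perp}$ by rotation, so the same holds for $\partial_{e}F_{h^{\perp}}$ along a further subsequence. Hence $\partial_{e}\Phi$ has a mean square limit. Its Fourier-Walsh coefficients are the limits of $\hat\Phi(X\cup\{e\})$ for $X$ not containing $e$, and these vanish by lemma~\ref{lem:2}. The limit is therefore zero. There are only $16$ bonds up to even translations, so $\rho\to0$ along the subsequence, contradicting (\ref{eq:rho}). \epf

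Each part of theorem~\ref{th:2} excludes the usual picture of the SAF phase on its own. By (a), there is no ordered phase with a finite correlation length. There is not even one in which the root mean square energy correlation is bounded by a multiple of $d^{-1-\eta}$, for some $\eta>0$, as the field is removed. By (b), any ordered phase would be chaotic, with bond energies changing by a fixed amount when an arbitrarily small fraction of the bonds is redrawn. By (c), there is no ordered phase made of four pure states with four distinct values of $\psi$, since at most one mixture of such states is $u$-ordered.

The link between small fluctuations of a free energy and chaos is known from spin glasses. It appears in the work of Chatterjee~\cite{chatterjee09} and, for energy differences of incongruent states, in that of Arguin, Newman and Stein~\cite{arguin19}. What connects it here to magnetic order is the pair of relations (\ref{eq:Q}) and (\ref{eq:tree}). They replace the assumption, made in the random field argument, that the disorder couples to the stripe orientation with a nonzero strength.

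Finally, the chaotic alternative disappears if distant spins also have random couplings, no matter how weak.

\begin{theorem}
\label{th:3}
In the model (\ref{eq:H}), suppose that $\delta_{v}>0$ for all but finitely many $v$. Then $m_{\ast}=0$ at every $T>0$, and $\av{\ta{M}_{0}}\to0$ as $L\to\infty$.
\end{theorem}

\pf Write $Q=b^{-4}\sum_{i,j\in B}c_{i}c_{j}S_{i}S_{j}$, where $c_{i}=u_{x}(-1)^{x_{i}}+u_{y}(-1)^{y_{i}}$, so that $c_{i}^{2}\leq2$. Terms with $i=j$ do not depend on the field. If $j-i=\pm v$ with $\delta_{v}>0$, then by equation~(\ref{eq:bond}) the averages of $S_{i}S_{j}$ in the fields $h$ and $h^{\perp}$ differ by at most $\kappa_{v}^{2}+o(1)$. For the remaining $n_{0}<\infty$ vectors $v$ they differ by at most $2$. Therefore
\[
\limsup\left|\av{\ta{Q}_{h}-\ta{Q}_{h^{\perp}}}\right|\leq\frac{4}{b^{2}}\left(\sum_{v}\kappa_{v}^{2}+2n_{0}\right).
\]
The sum is finite because $A<\infty$, so the right-hand side tends to zero as $b\to\infty$. Equation~(\ref{eq:Q}) gives $m_{\ast}=0$, and lemma~\ref{lem:1} completes the proof. \epf

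For example, one may add to the model of reference~\cite{fytas08a} couplings $\pm\eta\,e^{-|v|}$ beyond second neighbors, with any $\eta>0$. Unlike theorems~\ref{th:1} and~\ref{th:2}, this last statement relies on the added couplings and not on the original disorder.

In conclusion, we have shown that the random bond square Ising model with competing interactions has no conventional SAF phase, for any ratio of the couplings and any strength of the bimodal disorder. The exponents reported in reference~\cite{fytas08a} therefore cannot describe the onset of such a phase. They are most naturally read as effective exponents of lattices smaller than the stripe domains, although our bounds are asymptotic and give no useful estimate of the domain size. We stress that for the strictly short-range model we have not proved $m_{\ast}=0$ outright. What remains is a phase that obeys the bound of theorem~\ref{th:1} and has, all at once, an infinite correlation length, bond chaos and several Gibbs states with the same order parameter. Excluding it appears to be a problem of the same kind as the uniqueness conjecture of reference~\cite{dario24} for general 2D disordered systems.

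\end{document}
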